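# Short proofs of the product-set theorems of Bergelson and Rodríguez-Martín

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergelson and Rodríguez-Martín proved that, in finitely generated nilpotent groups and several other classes of amenable groups, $AA^{-1}$ contains a product set $BB$ with $B$ of positive upper density whenever $A$ has positive upper Banach density. We give a much shorter proof, with the same or better constants. The only ergodic theorem used is von Neumann's, and the nilpotent case does not need even that. We also prove their polynomial version without a multiple recurrence theorem.

## 1. Statements and prior work

Groups are countable. Write $\mathbb E_{g\in F}$ for the average over a finite set $F$. For a sequence $F=(F_N)$ of nonempty finite sets, put $\bar d_F(B)=\limsup_N|B\cap F_N|/|F_N|$. The left upper Banach density $d_l^*(A)$ is the supremum of $\bar d_F(A)$ over left Følner sequences. Let $G^{[n]}$ be the subgroup generated by the $n$-th powers in $G$.

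Given a measure-preserving action $T$ on a probability space $(X,\mu)$ and a measurable set $Y$, we always write
$$a=\mu(Y),\qquad \varphi(g)=\mu(Y\cap T_gY).$$

The main theorem of [BR], with two constants improved, is as follows.

**Theorem 1.** *For every action of an amenable group $G$, the limit*
$$\ell_G=\lim_{N\to\infty}\mathbb E_{g\in F_N}\,\varphi(g^2)$$
*exists and is the same for all left and right Følner sequences. It satisfies the following bounds.*

**(a)** *If $G$ is finitely generated and nilpotent of class $c$, then $\ell_G\ge\lambda_Ga^2$ with $\lambda_G=1/[G:G^{[2^c]}]>0$. One may also take $\lambda_G=1/[G:H]$ for any torsion-free finite-index subgroup $H$ whose squares form a subgroup.*

**(b)** *If $G=H\rtimes K$ with $H$ abelian, then $\ell_G\ge\ell_K^2$. In particular, $\ell_G\ge a^4$ if $K$ is also abelian. For the unitriangular group $G=\mathrm{UT}_n(R)$ over a commutative ring, not necessarily unital, $\ell_G\ge a^{2^{\lceil\log_2n\rceil}}$.*

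**(c)** *If $G=\mathrm{GL}_n(\mathbb F)$, where $\mathbb F$ is an infinite algebraic extension of a finite field, then $\ell_G\ge a^2$.*

*Finally, suppose that $\ell_G\ge\delta(a)$ for all actions of $G$ and all $Y$, as in these cases. Then for every $A\subseteq G$ and every left or right Følner sequence $F$, there is $B\subseteq G$ with*
$$BB\subseteq AA^{-1},\qquad \bar d_F(B)\ge\delta(d_l^*(A)).$$

A map $r:G\to H$ is *polynomial* if, for some $d$, we have $D_{h_1}\cdots D_{h_d}r\equiv1$ for all $h_i\in G$, where $D_hr(x)=r(x)^{-1}r(xh)$. We also reprove the polynomial theorem of [BR].

**Theorem 2.** *Let $G$ be finitely generated and amenable, and let $H$ be nilpotent. Let $p_j,q_j:G\to H$, $1\le j\le s$, be polynomial maps sending $1$ to $1$. If $A\subseteq H$ and $d_l^*(A)>0$, then for every left or right Følner sequence $F$ in $G$ there is $B\subseteq G$ with $\bar d_F(B)>0$ and $p_j(B)q_j(B)\subseteq AA^{-1}$ for all $j$.*

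The prototype for $\mathbb Z$ is due to Bergelson [Be], and its polynomial form to Bergelson and Ruzsa [BRu]. The only previous proofs of Theorems 1 and 2 that I know are those in [BR]. According to [BR], Xiaofang Luo independently proved the convergence result, Theorem 4 below. I have not seen Luo's preprint.

### What is new

The contribution is to replace the three substantial arguments of [BR].

| Step | Proof in [BR] | Proof here |
|---|---|---|
| Nilpotent bound | Mal'cev coordinates, Cornulier's subgroup lemma, Følner boxes whose squares are Følner, and the general convergence theorem | Translation by a central element reduces both convergence and positivity to a finite group (§3) |
| Convergence | Choquet decomposition into irreducibles, Haar equidistribution, weak mixing, Schur's lemma, and a van der Corput estimate | Three changes of variable and the mean ergodic theorem (§4) |
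| Polynomial theorem | Zorin-Kranich's nilpotent IP Szemerédi theorem [Z1], rechecked under a modified definition, and his multiple convergence theorem [Z2] | A projection identity proved by Bessel's inequality (§6) |

We also improve the exponent for $\mathrm{UT}_n(R)$ from $2^{n-1}$ to less than $2n$, and the bound in (c) from $a^2/n!$ to $a^2$.

The reduction in §2 and the semidirect-product computation in §5 were already short. They follow [Be, BR] and are proved here for completeness. No result of [BR] is assumed, and §6 is not needed for Theorem 1. We do not reprove the auxiliary IP\* multiple recurrence statement of [BR], or settle their question about positivity for all amenable groups.

## 2. From averages to product sets

For a unitary representation and a subgroup $K$, let $\Pi_K$ be the projection onto the $K$-fixed vectors. The mean ergodic theorem says that $\mathbb E_{g\in F_N}U_g\to\Pi_G$ strongly along right Følner sequences.

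In the Koopman representation $U_gf=f\circ T_g^{-1}$, we have $\varphi(g)=\langle U_g1_Y,1_Y\rangle$. The function $\Pi_K1_Y$ is a conditional expectation, so it is nonnegative with integral $a$. Hence
$$\langle\Pi_K1_Y,1_Y\rangle=\|\Pi_K1_Y\|^2\ge a^2.\tag{1}$$

A left (right) Følner sequence equidistributes over the left (right) cosets of a finite-index subgroup $H$, because translations permute these cosets transitively. It follows that $(F_N\cap H)$ is a Følner sequence in $H$.

Furstenberg's correspondence principle gives, for any subset $A$ of an amenable group, an action and a set $Y$ with
$$a=d_l^*(A),\qquad\{g:\varphi(g)>0\}\subseteq AA^{-1}.\tag{2}$$
Indeed, take a left-invariant mean giving $A$ mass $d_l^*(A)$, regard it as a measure on the Stone–Čech compactification, and let $Y$ be the closure of $A$.

The next lemma is [BR, Theorem 3.1]. Its proof is Bergelson's intersectivity argument.

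**Lemma 3.** *Let $F_N$ be nonempty finite subsets of a set $I$, and let $p_i,q_i$ be finitely many maps from $I$ to the acting group. Put $Y_g=\bigcap_i\big(T_{p_i(g)}^{-1}Y\cap T_{q_i(g)}Y\big)$. There is $B\subseteq I$ such that $\varphi>0$ on every set $p_i(B)q_j(B)$ and*
$$\bar d_F(B)\ge\lambda:=\limsup_N\mathbb E_{g\in F_N}\mu(Y_g).$$

*Proof.* We may assume $I=\bigcup F_N$. Discard from $X$ those of the countably many sets $Y_b\cap Y_{b'}$ that are null. Put $B_x=\{g:x\in Y_g\}$. Fatou's lemma gives $\int\bar d_F(B_x)\,d\mu\ge\lambda$, so some remaining $x$ has $\bar d_F(B_x)\ge\lambda$. For $b,b'\in B_x$,
$$\varphi(p_i(b)q_j(b'))\ge\mu(Y_b\cap Y_{b'})>0.\qquad\square$$

Take one pair of maps, $p(g)=q(g)=g$, so that $\mu(Y_g)=\varphi(g^2)$. Together with (2), this gives the last assertion of Theorem 1. It remains to prove convergence and the bounds.

## 3. Nilpotent groups

This section proves Theorem 1(a), including the existence of the limit in that case.

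Let $U$ be the Koopman representation of $G$. Let $W$ be the set of vectors $v$ such that $\mathbb E_{g\in F_N}U_{g^2}v\to0$ in norm along every left and every right Følner sequence. This is a closed subspace. It is $G$-invariant, because a conjugate of a Følner sequence is Følner. Put $V=W^\perp$. The proof rests on one observation:

> $(*)$ If $U_z$ commutes on $V$ with every $U_g$, then $U_{z^2}$ is the identity on $V$.

Indeed, for $v\in V$ we have
$$U_{g^2}U_{z^2}v=U_{(gz)^2}v=U_{(zg)^2}v.$$
By the Følner property, $U_{z^2}v-v$ lies in $W$. It also lies in $V$, so it is zero.

**Convergence and the first constant.** Let $\Gamma$ be the image of $G$ acting on $V$, with upper central series $(Z_i)$. By $(*)$, $Z_1$ has exponent at most $2$. As Mal'cev observed, the same then holds for each $Z_{i+1}/Z_i$. Inductively, for $x\in Z_{i+1}$ and $y\in\Gamma$,
$$[x^2,y]\equiv[x,y]^2\equiv1\pmod{Z_{i-1}},$$
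so $x^2\in Z_i$.

Thus $K=G^{[2^c]}$ acts trivially on $V$. It has finite index, since a finitely generated nilpotent torsion group is finite. Put $f=\Pi_K1_Y$. Then $1_Y-f$ is orthogonal to $V$, so it lies in $W$. Along every left or right Følner sequence, therefore,
$$\mathbb E_{g\in F_N}\varphi(g^2)\longrightarrow\frac1{[G:K]}\sum_{gK\in G/K}\langle U_{g^2}f,1_Y\rangle.$$
All the terms are nonnegative, and by (1) the identity coset contributes at least $a^2$. Hence $\ell_G\ge a^2/[G:K]$.

**The second constant.** Let $H$ be torsion-free of finite index, and suppose that $S=\{h^2:h\in H\}$ is a subgroup. Define $V$ as above with $H$ in place of $G$. The group $H/S$ has exponent at most $2$, so $[H,H]\subseteq S$.

We show by induction on $i$ that $S\cap Z_i(H)$ acts trivially on $V$. The case $i=0$ is clear. Let $z^2\in S\cap Z_{i+1}(H)$, with $z\in H$. In a torsion-free nilpotent group, the quotients $H/Z_j(H)$ are torsion-free [Ro, §5.2]. So $z\in Z_{i+1}(H)$, and hence $[z,H]\subseteq S\cap Z_i(H)$. By induction $z$ acts centrally on $V$, and by $(*)$ the element $z^2$ acts trivially.

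Thus $S$ acts trivially on $V$. As before we may replace $1_Y$ by $\Pi_S1_Y$, which is fixed by every square in $H$. This gives $\ell_H=\langle\Pi_S1_Y,1_Y\rangle\ge a^2$. Keeping only the terms with $g\in F_N\cap H$ yields $\ell_G\ge a^2/[G:H]$. $\square$

## 4. Convergence in every amenable group

**Theorem 4.** *Let $U$ be a unitary representation of $G$ on $\mathcal H$, and let $(F_N)$ be a right Følner sequence. Then $A_N=\mathbb E_{g\in F_N}U_{g^2}$ converges strongly.*

*Proof.* Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Let $Q=\lim_\omega A_N^*A_N$ in the weak operator topology; this operator is self-adjoint. We first show that $A_NQ^2$ converges strongly.

Define a mean on $G\times G$ by $m(\Phi)=\lim_\omega\mathbb E_{u,y\in F_N}\Phi(u^{-2},y)$. With means of operators taken weakly,
$$Q=m_{s,y}\,U_{sy^2}.$$
The mean is invariant under right translation of $y$. The substitution $y\mapsto yh^{-1}$ gives
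$$QU_h=m_{s,y}\,U_{syh^{-1}y}\qquad(h\in G).\tag{3}$$

Apply (3) with $h=g$, then with $h=txg^{-1}$, and then substitute $y\mapsto yx^{-1}$ in the inner mean:
$$
\begin{aligned}
Q^2U_{g^2}
&=m_{t,x}\;QU_{txg^{-1}}U_{xg}\\
&=m_{t,x}\,m_{s,y}\;U_{syg(tx)^{-1}yxg}\\
&=m_{t,x}\,m_{s,y}\;U_{syx^{-1}\,g(tx)^{-1}yg}.
\end{aligned}
$$
Let $M$ denote this iterated mean on $G^4$. Put $z=(tx)^{-1}y$ and $b=syx^{-1}z^{-1}$; these functions on $G^4$ do not depend on $g$. We have shown that
$$Q^2U_{g^2}=M\big(U_b\,U_{(zg)^2}\big).\tag{4}$$

Give the bounded functions $G^4\to\mathcal H$ the semi-inner product $M\langle\cdot,\cdot\rangle$. Factor out null vectors and complete, obtaining a Hilbert space $\mathcal K$. The substitution $y\mapsto yg$ preserves $M$ and turns $z$ into $zg$. In particular,
$$(\rho_g\Psi)(t,x,s,y)=\Psi(t,x,s,yg)$$
defines a unitary representation of $G$ on $\mathcal K$.

Define isometries $\Theta,\Omega:\mathcal H\to\mathcal K$ by $\Theta v=U_{z^2}v$ and $\Omega v=U_b^{-1}v$. Then (4) says that $Q^2U_{g^2}=\Omega^*\rho_g\Theta$. Taking adjoints and replacing $g$ by $g^{-1}$ gives
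$$U_{g^2}Q^2=\Theta^*\rho_g\,\Omega.$$
By the mean ergodic theorem for $\rho$, the sequence $A_NQ^2$ converges strongly.

Now let $C$ be the closed subspace of vectors $v$ for which $A_Nv$ converges, and suppose $v\perp C$. Since $Q^2v\in C$, we have $\|Qv\|^2=\langle Q^2v,v\rangle=0$. Therefore
$$\lim_\omega\|A_Nv\|^2=\langle Qv,v\rangle=0.$$
This holds for every $\omega$, so $A_Nv\to0$. Thus $v\in C$, and so $v=0$. Hence $C=\mathcal H$. $\square$

Interleaving two right Følner sequences shows that the limit does not depend on the sequence. Inversion exchanges left and right Følner sequences, and $\varphi(g^{-2})=\varphi(g^2)$. This proves the first assertion of Theorem 1.

## 5. Semidirect products and linear groups

By §4, we may compute $\ell_G$ along any convenient Følner sequence.

**Proof of Theorem 1(b).** Fix $k\in K$ and put $Y_k=Y\cap T_{k^2}Y$. For $h\in H$,
$$(kh)^2=\theta_k(h)k^2,\qquad\theta_k(h)=(khk^{-1})(k^2hk^{-2}).$$
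Hence $\varphi((kh)^2)\ge\mu(Y_k\cap T_{\theta_k(h)}Y_k)$. Since $H$ is abelian, $\theta_k$ is an endomorphism. For a Følner sequence $(H_j)$ in $H$, the mean ergodic theorem and (1) give
$$\liminf_j\mathbb E_{h\in H_j}\varphi((kh)^2)\ge\mu(Y_k)^2=\varphi(k^2)^2.$$

Let $(K_N)$ be left Følner in $K$. If $j(N)$ grows fast enough, this bound holds at $j=j(N)$, up to an error $1/N$, for all $k\in K_N$. For fast enough growth the sets $K_NH_{j(N)}$ are also left Follner in $G$, because $h_0kh=k(k^{-1}h_0k)h$ for $h_0\in H$. By Cauchy–Schwarz,
$$\ell_G\ge\limsup_N\mathbb E_{k\in K_N}\varphi(k^2)^2\ge\ell_K^2.$$

The trivial group has $\ell=a$. So abelian groups have $\ell\ge a^2$, and semidirect products of two abelian groups have $\ell\ge a^4$.

Finally, consider a finite product of groups $\mathrm{UT}_{n_i}(R)$ with all $n_i\le2^j$. Cut each matrix into four blocks, with diagonal blocks of sizes $\lceil n_i/2\rceil$ and $\lfloor n_i/2\rfloor$. The upper right blocks form an abelian normal subgroup. The diagonal blocks form a complement, which is a product of the same kind with sizes at most $2^{j-1}$. Induction on $j$ gives $\ell\ge a^{2^j}$. $\square$

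**Proof of Theorem 1(c).** Write $\mathbb F$ as an increasing union of finite fields $\mathbb F_q$. The subgroups $\mathrm{GL}_n(\mathbb F_q)$ form a Følner sequence.

Let $\Delta(g)$ be the determinant of $g$ times the discriminant of its characteristic polynomial. It is a polynomial of degree at most $n^2$ in the entries. Call $g$ *regular* if $\Delta(g)\ne0$. A regular $g\in M_n(\mathbb F_q)$ generates a commutative algebra $\mathcal A=\mathbb F_q[g]$ of dimension $n$. By dimension, every regular element of $\mathcal A$ generates $\mathcal A$. So these algebras partition the regular matrices.

A nonzero polynomial of degree at most $n^2$ vanishes on at most a fraction $\eta=n^2/q$ of a vector space over $\mathbb F_q$ (Schwartz–Zippel). Thus regular elements form at least a fraction $1-\eta$ of $M_n(\mathbb F_q)$ and of each $\mathcal A$, and hence of their unit groups.

The average of $\varphi(g^2)$ over the abelian group $\mathcal A^\times$ is at least $a^2$. Its average over the regular elements of $\mathcal A$ is therefore at least $a^2-\eta$. So its average over $\mathrm{GL}_n(\mathbb F_q)$ is at least $a^2-2\eta$. Let $q\to\infty$. $\square$

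This completes the proof of Theorem 1.

## 6. The polynomial theorem

### Algebraic background

We use these standard facts about a finitely generated nilpotent group $\Gamma$; see [Ro, Chapter 5] for background.

- **(N1)** Its subgroups are finitely generated, and every $\Gamma^{[n]}$ has finite index. The Hirsch length drops on passing to a subgroup of infinite index, or to a quotient by an infinite normal subgroup.
- **(N2)** A subgroup $L$ has finite index if $L[\Gamma,\Gamma]$ does. (Each lower central factor is a quotient of a tensor power of the abelianization, so $L$ meets each factor in a subgroup of finite index.)
- **(N3)** An infinite normal subgroup $N$ contains an element of infinite order that is central in $\Gamma$. (Some $N^{[n]}$ is torsion-free, and a nontrivial normal subgroup meets the centre nontrivially.)

We also use P. Hall's criterion [Ro, 5.2.10]: if $N$ is a normal subgroup of any group $\Gamma$, and $N$ and $\Gamma/[N,N]$ are nilpotent, then $\Gamma$ is nilpotent.

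Finally, we use three algebraic facts of Leibman [L2, Theorem 3.2 and Propositions 3.21, 3.22], for $H$ nilpotent.

- **(P1)** The polynomial maps $G\to H$ form a group under pointwise multiplication.
- **(P2)** Each of them comes from a polynomial map on a nilpotent quotient of $G$.
- **(P3)** A composition of polynomial maps between nilpotent groups is polynomial.

### A projection identity

For a finitely generated nilpotent group $K$ acting unitarily, let $P_K$ be the projection onto the closure of the vectors with finite $K$-orbit. By (N1), $P_K$ is the increasing strong limit of the projections $\Pi_{K^{[n!]}}$. Clearly $P_{K'}\le P_K$ when $K\le K'$.

The next lemma is in the spirit of Leibman's structure theory [L1]. We prove it directly.

**Lemma 5.** *For subgroups $L,M$ of a finitely generated nilpotent group acting unitarily, $P_LP_M=P_{\langle L,M\rangle}$.*

*Proof.* Induct on the Hirsch length of $\Lambda=\langle L,M\rangle$. The range of $P_\Lambda$ is $\Lambda$-invariant, and all three projections are the identity on it. Passing to its orthogonal complement, we may assume $P_\Lambda=0$.

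If $L$ has finite index in $\Lambda$, then $P_L=0$ and we are done. Otherwise the normal subgroup $N=L[\Lambda,\Lambda]$ has infinite index by (N2). So the lemma holds for subgroups of $N$.

Suppose $P_LP_M\ne0$. Then $P_Lw\ne0$ for some $w$ fixed by a finite-index subgroup $M_0\le M$. By (N1), we can choose $K$ maximal subject to
$$L\le K\le N,\qquad u:=P_Kw\ne0.$$
Let $M_1$ be the normalizer of $K$ in $M_0$. For $x\in M_0$ we have $xu=P_{xKx^{-1}}w$, so by induction
$$\langle xu,u\rangle=\langle P_{\langle K,\,xKx^{-1}\rangle}w,w\rangle.$$
By maximality, this vanishes unless $xKx^{-1}\subseteq K$. Applying the same argument to $x^{-1}$ shows that it vanishes unless $x\in M_1$.

Thus the vectors $xu$, with $x$ running over representatives of $M_0/M_1$, are pairwise orthogonal. They have equal norms, and $\langle xu,w\rangle=\|u\|^2>0$ for each of them. Bessel's inequality forces $[M_0:M_1]<\infty$. The subgroup $KM_1$ therefore has finite index in $\Lambda$, by (N2).

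Since $P_Kw\ne0$, some vector $\Pi_{K^{[n]}}w$ is nonzero. As $M_1$ fixes $w$ and normalizes $K^{[n]}$, this vector is fixed by $K^{[n]}M_1$. That subgroup has finite index in $\Lambda$, contradicting $P_\Lambda=0$. $\square$

### Polynomial averages

Let $G$ be finitely generated and nilpotent, with a right-invariant mean $m$. Let $r:G\to H$ be polynomial with $r(1)=1$, where $H$ is nilpotent and generated by $r(G)$.

We use the familiar device of placing $r$ in a nilpotent semidirect product. Let $\mathcal P\le H^G$ be generated by the right translates of $r$, and form
$$\Gamma=\mathcal P\rtimes G,\qquad(gfg^{-1})(x)=f(xg).$$

*The group $\Gamma$ is finitely generated and nilpotent.* It is generated by $G$ and $r$. The group $\mathcal P$ is nilpotent because $H$ is. Its abelianization is generated by the class of $r$ as a $\mathbb ZG$-module, and $D_h$ acts on it as $h-1$. So some power of the augmentation ideal kills the class of $r$. Being a two-sided ideal, that power kills the whole module. Hence $\Gamma/[\mathcal P,\mathcal P]$ is nilpotent, and Hall's criterion applies.

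In particular $\mathcal P$ is finitely generated. So is $H$, which is its image under evaluation at $1$.

**Lemma 6.** *In this setting, let $U$ be a unitary representation of $H$ on $\mathcal H$, and let $G_0\le G$ have finite index. If $P_Hv=0$, then for every $w\in\mathcal H$,*
$$m_x\big(1_{G_0}(x)\langle U_{r(x)}v,w\rangle\big)=0.$$

*Proof.* Restrict to $\ker P_H$, so that $P_H=0$, and induct on the Hirsch length of $H$. If $H$ is finite, the space is zero. Suppose $H$ is infinite.

Put $\Lambda=\langle G,rGr^{-1}\rangle\le\Gamma$. Its normal subgroup $\Lambda\cap\mathcal P$ contains each $grg^{-1}r^{-1}$, whose value at $1$ is $r(g)$. So evaluation at $1$ maps $\Lambda\cap\mathcal P$ onto $H$. By (N3), some $z\in\Lambda\cap\mathcal P$ of infinite order is central in $\Lambda$. Since $z$ commutes with $G$, it is a constant function. Since it commutes with $\Lambda\cap\mathcal P$, its value is central in $H$. We call this value $z$ too.

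The vectors fixed by $z^n$ form a representation of $H/\langle z^n\rangle$, so the lemma holds for them by induction. By continuity it holds on the range of $P_{\langle z\rangle}$. We may therefore assume $P_{\langle z\rangle}v=0$.

As in §4, form a Hilbert space from the bounded functions $G\to\mathcal H$ with the semi-inner product $m\langle\cdot,\cdot\rangle$. The group $\Gamma$ acts unitarily on it by
$$(f\Psi)(x)=U_{f(x)}\Psi(x),\qquad(g\Psi)(x)=\Psi(xg)\qquad(f\in\mathcal P,\ g\in G).$$
Put $\Psi(x)=U_{r(x)}v$ and $\Phi(x)=1_{G_0}(x)w$. The mean in the lemma is $\langle\Psi,\Phi\rangle$.

The vector $\Psi$ is $r$ applied to a constant function, so it is fixed by $rGr^{-1}$. The vector $\Phi$ is fixed by $G_0$. Moreover, $v\mapsto\Psi$ is an isometry intertwining the two actions of $z$. Hence $P_{\langle z\rangle}\Psi=0$, and so $P_\Lambda\Psi=0$. By Lemma 5,
$$\langle\Psi,\Phi\rangle=\langle P_GP_{rGr^{-1}}\Psi,\Phi\rangle=\langle P_\Lambda\Psi,\Phi\rangle=0.\qquad\square$$

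### Proof of Theorem 2

Take an action of $H$ and a set $Y$ satisfying (2). We need $B$ with $\bar d_F(B)>0$ such that $\varphi>0$ on each $p_j(B)q_j(B)$.

For the product action of $H^s$ on $X^s$, the set $Y^s$ has correlation function $\prod_j\varphi(h_j)$. It therefore suffices to treat a single pair $p,q$, for an arbitrary action with $a>0$.

By (P1), $r=pq$ is polynomial, and $r(1)=1$. An ultralimit of the averages over $F_N$ is a left- or right-invariant mean $m$. By Lemma 3, it suffices to prove that $m(\varphi\circ r)>0$.

Using (P2) and pushing $m$ forward, we may assume that $G$ is nilpotent. Inversion on $G$ is then polynomial by (P1). Composing with it if necessary, and using (P3), we may assume that $m$ is right-invariant. Replace $H$ by $\langle r(G)\rangle$. We are now in the setting of Lemma 6.

Put $f=P_H1_Y$. Choose a normal subgroup $H_0$ of finite index such that $f_0=\Pi_{H_0}1_Y$ satisfies $\|f-f_0\|\le a^2/2$.

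The image of $\mathcal P$ in $(H/H_0)^G$ is finitely generated, nilpotent and of finite exponent, so it is finite. Hence the stabilizer $G_0$ of $r\bmod H_0$ under right translation has finite index. Since $r(1)=1$, we have $r(G_0)\subseteq H_0$. For $x\in G_0$, therefore,
$$\varphi(r(x))=\langle f_0,1_Y\rangle+\langle U_{r(x)}(f-f_0),1_Y\rangle+\langle U_{r(x)}(1_Y-f),1_Y\rangle.$$
The first term is at least $a^2$ by (1). The second has absolute value at most $a^2/2$. The third has mean zero over $G_0$ by Lemma 6. Since $\varphi\ge0$,
$$m(\varphi\circ r)\ge m\big(1_{G_0}\cdot(\varphi\circ r)\big)\ge\frac{a^2}{2[G:G_0]}>0.\qquad\square$$

The Cartesian version in [BR], with $p_j(B)\times q_j(B)\subseteq AA^{-1}$ for $A\subseteq H\times H$, is Theorem 2 applied to the maps $(p_j,1)$ and $(1,q_j)$.
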